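\documentclass[oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{A short proof of the Pierce--Yung theorem on the paraboloid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Carleson operator, Radon transform, van der Corput estimates}
\subjclass[2020]{42B20, 42B25, 44A12}

\begin{abstract}
Pierce and Yung proved $L^p$ bounds for a polynomial Carleson operator along the paraboloid in $\R^{n+1}$, $n\geq 2$, when the phase lies in the span of one homogeneous polynomial of each degree. We give a short proof of their theorem. After a reduction to one scale and a single use of $TT^*$, H\"older's inequality leads to a linear system for the values of the stopping-time at finitely many points. It then suffices to exhibit one set of points for which this system has only the zero solution. The proof places no limit on the number of phases of each degree. In particular, it allows the supremum over all polynomials of bounded degree without linear or quadratic terms.
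\end{abstract}

\maketitle

\section{Introduction}

Carleson's theorem \cite{Car}, as extended by Hunt and Sj\"olin, says that a Calder\'on--Zygmund operator remains bounded on $L^p$, $1<p<\infty$, if one multiplies its kernel by $e^{i\lambda\cdot y}$ and takes the supremum over $\lambda$. Stein asked what happens for polynomial phases. Stein and Wainger \cite{SW01} treated phases without linear terms by the method of $TT^*$, and Lie \cite{Lie} and Zorin-Kranich \cite{ZK} settled the general case by time-frequency analysis. This paper concerns the analogue of the Stein--Wainger theorem on the paraboloid.

\subsection{The setting}
Fix $n\geq 2$ and $d\geq 2$, and put $\gamma(y)=(y,|y|^2)$ for $y\in\R^n$. Let $K$ be a Calder\'on--Zygmund kernel on $\R^n$. By this we mean a tempered distribution with $\widehat K\in L^\infty$ that is $C^1$ away from the origin, where $|\partial^\alpha K(y)|\leq C|y|^{-n-|\alpha|}$ for $|\alpha|\leq 1$. For a real polynomial $P$ and a Schwartz function $f$, set
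\[
T_Pf(z)=\int_{\R^n} f(z-\gamma(y))\,e^{iP(y)}K(y)\,dy,\qquad z\in\R^{n+1}.
\]
Pierce and Yung \cite[Theorem 1.1]{PY} proved the following.

\begin{letterthm}\label{thm_PY}
For $2\leq j\leq d$ let $p_j$ be a real homogeneous polynomial of degree $j$, possibly zero. Suppose that $p_2$ is not a nonzero multiple of $|y|^2$. Then for $1<p<\infty$ and all Schwartz functions $f$,
\[
\Big\|\sup_{P\in\operatorname{span}(p_2,\dots,p_d)}|T_Pf|\Big\|_p\leq C\|f\|_p .
\]
\end{letterthm}

Anderson, Maldague, Pierce and Yung \cite{AMPY} simplified the central kernel estimate and extended the theorem to nondegenerate quadratic hypersurfaces. Zhang \cite{Zhang} gave a short proof of the model case $n=2$, $P=\lambda(y_1^3+y_2^3)$, for smooth homogeneous $K$, and also treated the span of $y_1^3$ and $y_2^3$. Zhu \cite{Zhu} allowed certain large spaces of homogeneous polynomials of a single degree. The case $n=1$ and resonant phases, which we do not consider, are studied in \cite{Becker,BGH,HL24,HL26}. The methods of \cite{HL26} also cover part of Theorem \ref{thm_PY}.

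\subsection{Statement of results}
Let $W$ be a linear space of real quadratic forms on $\R^n$ with $|y|^2\notin W$. Let $V$ be the space of all real polynomials of degree at most $d$ that have no constant or linear terms and whose quadratic part lies in $W$.

\begin{thm}\label{thm_main}
For $1<p<\infty$ and all Schwartz functions $f$,
\[
\Big\|\sup_{P\in V}|T_Pf|\Big\|_p\leq C\|f\|_p ,
\]
where $C$ depends only on $n,d,W,K$ and $p$.
\end{thm}

Theorem \ref{thm_PY} follows on taking $W=\R p_2$. Theorem \ref{thm_main} also contains the bounds of Zhang and Zhu just mentioned. To our knowledge it is new in this generality; already the case $W=\{0\}$ was left open in \cite{PY}.

As in \cite{SW01,PY}, we deduce it from a decay estimate. For a polynomial $Q$ on a Euclidean space, with homogeneous parts $Q^{(j)}$, put
\[
\|Q\|=\sum_{j\geq 1}\ \max_{|y|\leq 1}|Q^{(j)}(y)| .
\]
This is a norm on polynomials modulo constants. A \emph{bump function} is a function supported in the closed unit ball with $C^1$ norm at most $1$. Given bump functions $\eta_k$ on $\R^n$, $k\in\Z$, define
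\[
A_k^Pf(z)=\int f(z-\gamma(2^ky))\,e^{iP(y)}\eta_k(y)\,dy,
\qquad
\Acal_rf=\sup_{k\in\Z}\ \sup_{\substack{P\in V\\ r\leq\|P\|<2r}}|A_k^Pf| .
\]

\begin{thm}\label{thm_osc}
For $1<p<\infty$ there is $\delta_p>0$ such that $\|\Acal_rf\|_p\leq Cr^{-\delta_p}\|f\|_p$ for all $r\geq1$, uniformly in the bump functions $\eta_k$.
\end{thm}

\subsection{Outline of the paper}
Section \ref{sec_anatomy} describes the argument and its sources, and Section \ref{sec_prelim} lists the classical facts that we quote. Sections \ref{sec_main} and \ref{sec_osc} reduce both theorems to an estimate at one scale. Section \ref{sec_single} derives that estimate from an elementary lemma on polynomials, which is proved in Section \ref{sec_witness}. The appendix recalls the standard bound for maximal truncations. No result of \cite{PY} or its sequels is used. Implicit constants depend only on $n,d,W,K$ and $p$.

\section{Anatomy of the proof}\label{sec_anatomy}

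At a fixed scale, let $z\mapsto P_z$ be the stopping-time that selects the phase. As Pierce and Yung observed, the kernel of $TT^*$ at $(z,z')$ is an integral over a hyperplane in $\R^n$. It is small unless $P_z$ and a translate of $P_{z'}$ nearly agree on that hyperplane, up to a constant. The main work in \cite{PY,AMPY,Zhu} is to eliminate $P_{z'}$ from this condition, and this is where the class of phases has to be restricted.

We do not eliminate $P_{z'}$. By H\"older's inequality, if the condition holds for many pairs, then there are many tuples $z_1,\dots,z_N,z_1',\dots,z_N'$ for which it holds on all $N^2$ pairs $(z_i,z_j')$. This gives $N^2$ approximate linear equations in only $2N$ unknown polynomials. The matrix of the system depends polynomially on the points, and not at all on the stopping-time. So it is enough to show that it is injective for \emph{one} tuple, which we are free to choose conveniently. No coefficients of the phase need be computed.

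The supremum over scales is removed beforehand by Plancherel's theorem and a sharp frequency cutoff, at the cost of a logarithm. We therefore need neither the smoothed operator of \cite{PY} nor the further $TT^*$ estimates that compare it with the original one.

Several of these ideas have earlier sources. Section \ref{sec_main} is the reduction of \cite{SW01,PY}. The plan of starting from an estimate at one scale is that of Zhang \cite{Zhang}, and the Fourier transform arguments are of the kind found in \cite{SW78,DR}. Linear algebra is applied to a single pair $(z,z')$ in \cite{AMPY,Zhang,Zhu}. Our use of H\"older's inequality is the counting argument of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}. Replicating variables in this way is a known method for sublevel set problems with arbitrary measurable functions \cite{CCW,Chr20}, and the notion of a finite witness comes from Christ \cite{Chr11}. What is new here is the application of this method to the stopping-time, together with the witness of Section \ref{sec_witness}.

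\section{Preliminary lemmas}\label{sec_prelim}

\subsection{Van der Corput estimates}
We use two standard facts about polynomials. The first is \cite[Proposition 2.1]{SW01}, combined with the trivial bound. The second is in \cite[\S2]{RS}.

\begin{lemma}\label{lemma_vdC}
If $Q$ is a real polynomial of degree at most $d$ on $\R^m$, $m\geq1$, and $\psi$ is a bump function, then $\big|\int e^{iQ}\psi\big|\leq C_{m,d}(1+\|Q\|)^{-1/d}$.
\end{lemma}

\begin{lemma}\label{lemma_int}
If $\Delta$ is a nonzero polynomial on $\R^m$, then $|\Delta|^{-\ep}$ is locally integrable for all sufficiently small $\ep>0$.
\end{lemma}

For $\xi=(\xi',\xi_{n+1})\in\R^{n+1}$ write $2^k\circ\xi=(2^k\xi',4^k\xi_{n+1})$, and note that $|2\circ\xi|\geq2|\xi|$. The operator $A_k^P$ has Fourier multiplier $m_k^P(2^k\circ\xi)$, where
\[
m_k^P(\xi)=\int e^{i(P(y)-\xi\cdot\gamma(y))}\eta_k(y)\,dy .
\]
Since $V$ contains no nonzero polynomial of the form $\xi\cdot\gamma$, the map $(P,\xi)\mapsto\|P-\xi\cdot\gamma\|$ is a norm on the finite-dimensional space $V\times\R^{n+1}$. Lemma \ref{lemma_vdC} therefore gives the first of the bounds
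\begin{equation}\label{mult}
|m_k^P(\xi)|\lesssim(1+\|P\|+|\xi|)^{-1/d},\qquad |m_k^P(\xi)-m_k^P(0)|\lesssim|\xi|\qquad(P\in V),
\end{equation}
and the second is trivial.

Fix a smooth $\varphi$ supported in the unit ball with $\int\varphi=1$, and let
\[
B_kf(z)=\int f(z-\gamma(2^ky))\varphi(y)\,dy .
\]
Its multiplier is $b(2^k\circ\xi)$, where $b(0)=1$ and $b$ satisfies \eqref{mult} with $P=0$. We also set $\omega(\xi)=\min(|\xi|,|\xi|^{-1})^{1/d}$.

\subsection{Radon transforms}
We quote the classical theorem that the unmodulated operators $T_0$ and
\[
\Mcal f(z)=\sup_{k\in\Z}\int_{|y|\leq1}|f(z-\gamma(2^ky))|\,dy
\]
are bounded on $L^p(\R^{n+1})$ for $1<p<\infty$; see \cite[Chapter XI]{Stein} and \cite{DR}. Clearly
\begin{equation}\label{trivial}
|A_k^Pf|+|B_kf|\lesssim\Mcal f,\qquad |A_k^Pf-A_k^Qf|\leq\|P-Q\|\,\Mcal f\qquad(P,Q\in V).
\end{equation}

We also quote the dyadic decomposition of $K$ (see \cite[Chapter XIII]{Stein} or \cite[\S5]{SW01}). After multiplying $K$ by a constant, we have
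\begin{equation}\label{decomp}
K=\sum_{k\in\Z}2^{-nk}\eta_k(2^{-k}\,\cdot\,)
\end{equation}
as tempered distributions, where the $\eta_k$ are bump functions with $\int\eta_k=0$. The following well-known consequence is proved in the appendix.

\begin{lemma}\label{lemma_trunc}
With $\eta_k$ as in \eqref{decomp}, let $\Hcal^*f=\sup_{m\in\Z}\big|\sum_{k\leq m}A_k^0f\big|$. Then $\|\Hcal^*f\|_p\lesssim\|f\|_p$ for $1<p<\infty$ and all Schwartz functions $f$.
\end{lemma}

\section{The proof of Theorem \ref{thm_main}}\label{sec_main}

We assume Theorem \ref{thm_osc} for now. By \eqref{decomp},
\[
T_Pf=\sum_{k\in\Z}A_k^{P(2^k\cdot)}f .
\]
In particular $|T_0f|\leq\Hcal^*f$. If $P\in V$ is nonzero, then $P(2^k\cdot)\in V$, and the numbers $a_k=\|P(2^k\cdot)\|$ satisfy $a_{k+1}\geq2a_k>0$. Let $m$ be the largest integer with $a_m<1$.

For $k\leq m$ we have $a_k\leq2^{k-m}$, so by \eqref{trivial} we may replace the phase by zero with total error at most $2\Mcal f$. For $k>m$ we have $a_k\geq1$, and each interval $[2^l,2^{l+1})$ contains $a_k$ for at most one $k$. Hence
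\[
\sup_{P\in V}|T_Pf|\leq\Hcal^*f+2\Mcal f+\sum_{l\geq0}\Acal_{2^l}f .
\]
Taking $L^p$ norms proves Theorem \ref{thm_main}. \qed

\section{The proof of Theorem \ref{thm_osc}}\label{sec_osc}

The essential estimate involves only one scale.

\begin{prop}\label{prop_single}
There is $\delta\in(0,1/d]$ with the following property. Let $\eta$ be a bump function, let $r\geq1$, and let $z\mapsto P_z$ be a measurable map from $\R^{n+1}$ to $V$ with $\|P_z\|\geq r$ for all $z$. Then
\[
Tf(z)=\int f(z-\gamma(y))\,e^{iP_z(y)}\eta(y)\,dy
\]
satisfies $\|Tf\|_2\lesssim r^{-\delta}\|f\|_2$.
\end{prop}

We prove this in Section \ref{sec_single}, and now deduce Theorem \ref{thm_osc}. Since $\Acal_rf\lesssim\Mcal f$, Marcinkiewicz interpolation shows that it suffices to treat $p=2$.

Let $\Ncal$ be a maximal $r^{-1}$-separated subset of $\{P\in V:r\leq\|P\|<2r\}$. Then $\#\Ncal\lesssim r^{2\kappa}$, where $\kappa=\dim V$. For $P\in\Ncal$ put
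\[
S_k^P=A_k^P-m_k^P(0)B_k .
\]
By \eqref{mult} we have $|m_k^P(0)|\lesssim r^{-1/d}$, so \eqref{trivial} gives
\begin{equation}\label{net}
\Acal_rf\leq\sup_k\max_{P\in\Ncal}|S_k^Pf|+Cr^{-1/d}\Mcal f .
\end{equation}

We have two bounds for $S_k^P$. First, choosing a maximizing $P\in\Ncal$ at each point and applying Proposition \ref{prop_single} after a parabolic dilation, we get
\[
\big\|\max_{P\in\Ncal}|S_k^Pg|\big\|_2\lesssim r^{-\delta}\|g\|_2 .
\]
Second, the multiplier of $S_k^P$ vanishes at the origin, so by \eqref{mult} it is $O(\omega(2^k\circ\xi))$.

Let $R\geq2$. Write $f=g_k+h_k$, where $\widehat g_k$ is the restriction of $\widehat f$ to the set $R^{-1}\leq|2^k\circ\xi|\leq R$. A given $\xi$ lies in this set for $O(\log R)$ values of $k$, and the sum of $\omega(2^k\circ\xi)^2$ over all other $k$ is $O(R^{-2/d})$. We apply the first bound to $g_k$ and the second to $h_k$. By Plancherel's theorem,
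\begin{align*}
\big\|\sup_k\max_{P\in\Ncal}|S_k^Pf|\big\|_2^2
&\lesssim\sum_k\big\|\max_{P\in\Ncal}|S_k^Pg_k|\big\|_2^2+\sum_{P\in\Ncal}\sum_k\|S_k^Ph_k\|_2^2\\
&\lesssim\big(r^{-2\delta}\log R+r^{2\kappa}R^{-2/d}\big)\|f\|_2^2 .
\end{align*}
For $R=(2r)^{d(\kappa+1)}$ this is $O(r^{-\delta}\|f\|_2^2)$. Together with \eqref{net}, this proves Theorem \ref{thm_osc}. \qed

\section{The proof of Proposition \ref{prop_single}}\label{sec_single}

We may assume $V\neq\{0\}$. The values of $Tf$ on a unit cube depend only on the values of $f$ on the concentric cube of side $3$, and the hypotheses are invariant under translation. It therefore suffices to bound $T$ as an operator from $L^2(\R^{n+1})$ to $L^2(\Omega)$, where $\Omega=[0,1]^{n+1}$.

\subsection{The kernel of $TT^*$}
For $(u,s)\in\R^n\times\R$ with $u\neq0$, consider the hyperplane
\[
\Pi_{u,s}=\{v\in\R^n:\gamma(u+v)-\gamma(v)=(u,s)\}=\{v:|u|^2+2u\cdot v=s\}.
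\]
The orthogonal projection onto it is
\[
\pi(w)=w+\frac{s-|u|^2-2u\cdot w}{2|u|^2}\,u .
\]
For $P,Q\in V$, let $L_{u,s}(P,Q)$ be the polynomial
\[
w\longmapsto|u|^{2d}\big[P(u+\pi(w))-Q(\pi(w))\big],
\]
taken modulo constants. It vanishes exactly when $P(u+v)-Q(v)$ is constant on $\Pi_{u,s}$. Its coefficients are linear in $(P,Q)$ and, because of the factor $|u|^{2d}$, polynomial in $(u,s)$. In particular the definition extends to $u=0$. Put
\[
h(z,z')=\big(1+\|L_{z-z'}(P_z,P_{z'})\|\big)^{-1/d},\qquad z,z'\in\Omega .
\]

For a bounded function $g$ supported in $\Omega$ we have
\[
TT^*g(z)=\iint g(z')\,e^{i(P_z(u+v)-P_{z'}(v))}\eta(u+v)\overline{\eta(v)}\,dv\,du,
\]
where $z'=z-\gamma(u+v)+\gamma(v)$. For fixed $u\neq0$, write $v=v_0+\sigma$ with $\sigma\in u^\perp$ and $v_0=(s-|u|^2)u/(2|u|^2)$. Then $z-z'=(u,s)$ and $dv=ds\,d\sigma/(2|u|)$. So $TT^*$ has kernel
\[
\mathcal K(z,z')=\frac1{2|u|}\int_{u^\perp}e^{i\Phi(\sigma)}\eta(u+v_0+\sigma)\overline{\eta(v_0+\sigma)}\,d\sigma,
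\]
with phase $\Phi(\sigma)=P_z(u+v_0+\sigma)-P_{z'}(v_0+\sigma)$.

Since $s=u\cdot((u+v)+v)$, the kernel vanishes unless $|s|\leq2|u|$. Since $v_0\perp\sigma$, the amplitude is supported in $|\sigma|\leq1$. The map $w\mapsto\pi(w)-v_0$ is the orthogonal projection onto $u^\perp$, so
\[
\|L_{z-z'}(P_z,P_{z'})\|=|u|^{2d}\|\Phi\|\lesssim\|\Phi\| .
\]
Lemma \ref{lemma_vdC}, applied in dimension $n-1\geq1$, now gives
\[
|\mathcal K(z,z')|\lesssim|u|^{-1}\mathbf 1_{|s|\leq2|u|}\,h(z,z').
\]
The function $|u|^{-1}\mathbf 1_{|s|\leq2|u|}$ lies in $L^{5/2}(\Omega^2)$, because $|u|^{-3/2}$ is locally integrable on $\R^n$. We bound the norm of $TT^*$ by its Hilbert--Schmidt norm, and use H\"older's inequality and $h\leq1$:
\begin{equation}\label{HS}
\|T\|^4\leq\int_{\Omega^2}|\mathcal K|^2\lesssim\Big(\int_{\Omega^2}h^{10}\Big)^{1/5}\leq\Big(\int_{\Omega^2}h\Big)^{1/5}.
\end{equation}

\subsection{Removing the stopping-time}
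To estimate the integral of $h$ we use the following lemma, proved in Section \ref{sec_witness}.

\begin{lemma}\label{lemma_witness}
There is a finite set $Z\subset\R^{n+1}$ with the following property. If $(P_z)_{z\in Z}$ and $(Q_z)_{z\in Z}$ are families in $V$ such that $L_{z-z'}(P_z,Q_{z'})=0$ for all $z,z'\in Z$, then $P_z=Q_z=0$ for all $z\in Z$.
\end{lemma}

Let $N=\#Z$. For $\mathbf z=(z_1,\dots,z_N,z_1',\dots,z_N')\in(\R^{n+1})^{2N}$, consider the linear map on $V^{2N}$ given by
\[
(P_1,\dots,P_N,Q_1,\dots,Q_N)\longmapsto\big(L_{z_i-z_j'}(P_i,Q_j)\big)_{1\leq i,j\leq N}.
\]
In fixed bases, the entries of its matrix are polynomials in $\mathbf z$. By Lemma \ref{lemma_witness}, it is injective when the $z_i$ and the $z_j'$ both enumerate $Z$. Hence some minor $\Delta(\mathbf z)$ of order $2N\dim V$ is a nonzero polynomial. This polynomial depends only on $V$. By Cramer's rule,
\begin{equation}\label{cramer}
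|\Delta(\mathbf z)|\,\|P_1\|\lesssim\max_{i,j}\|L_{z_i-z_j'}(P_i,Q_j)\|
\end{equation}
for all $\mathbf z\in\Omega^{2N}$ and all $P_i,Q_j\in V$.

Use Lemma \ref{lemma_int} to fix $\ep\in(0,1/d]$ with $|\Delta|^{-\ep}\in L^1(\Omega^{2N})$. Apply \eqref{cramer} with $P_i=P_{z_i}$ and $Q_j=P_{z_j'}$. Since $\|P_{z_1}\|\geq r$ and $h\leq1$, we obtain
\[
\prod_{i,j}h(z_i,z_j')\leq\min_{i,j}h(z_i,z_j')\lesssim\big(1+r|\Delta(\mathbf z)|\big)^{-1/d}\leq r^{-\ep}|\Delta(\mathbf z)|^{-\ep}.
\]
The right side no longer involves the stopping-time. As $\Omega$ has measure $1$, two applications of H\"older's inequality give
\begin{align*}
\Big(\int_{\Omega^2}h\Big)^{N^2}
&\leq\Big(\int_{\Omega^N}\int_\Omega\prod_ih(z_i,z')\,dz'\,dz_1\cdots dz_N\Big)^N\\
&\leq\int_{\Omega^{2N}}\prod_{i,j}h(z_i,z_j')\,d\mathbf z\ \lesssim\ r^{-\ep}.
\end{align*}
With \eqref{HS}, this proves Proposition \ref{prop_single} for $\delta=\ep/(20N^2)$. \qed

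\section{The proof of Lemma \ref{lemma_witness}}\label{sec_witness}

Let $Y=\{1,\dots,d+1\}^n$. A polynomial of degree at most $d$ that vanishes on $Y$ is zero. With $e_1,e_2$ the first two coordinate vectors of $\R^n$, set
\[
Z_0=\{0,e_1,e_2\}\times\{1,\dots,d\},\qquad Z_1=Z_0-\gamma(Y),\qquad Z_2=Z_1-\gamma(Y),
\]
and $Z=Z_0\cup Z_1\cup Z_2$. Whenever $z,z'\in Z$ and $z-z'=(u,s)$ with $u\neq0$, the hypothesis says that
\begin{equation}\label{compat}
P_z(u+v)-Q_{z'}(v)\quad\text{is constant for }v\in\Pi_{u,s}.
\end{equation}
Since $u+\Pi_{u,s}=\Pi_{-u,-s}$, these conditions are symmetric in the two families. So each step below applies to both. For $z\in Z_0\cup Z_1$, $a\in Y$ and $z'=z-\gamma(a)$, condition \eqref{compat} becomes
\begin{equation}\label{special}
P_z(a+v)-Q_{z-\gamma(a)}(v)\quad\text{is constant for }v\in a^\perp .
\end{equation}

\emph{Step 1: the polynomials indexed by $Z_0\cup Z_1$ are radial.}
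Elements of $V$ have no linear terms. Differentiating \eqref{special} at $v=0$ therefore shows that $\nabla P_z(a)$ is parallel to $a$. Thus each polynomial $y_i\partial_jP_z-y_j\partial_iP_z$ vanishes on $Y$, and so is zero. It follows that $P_z$ is constant on spheres about the origin. Hence it is a polynomial in $|y|^2$.

\emph{Step 2: the polynomials indexed by $Z_0$ vanish.}
Let $z\in Z_0$ and $a\in Y$. By Step 1 we can write $P_z(y)=F(|y|^2)$ and $Q_{z-\gamma(a)}(y)=G(|y|^2)$. Since $|y|^2\notin W$, we have $G'(0)=0$. As $a^\perp\neq\{0\}$, \eqref{special} says that $F(|a|^2+\rho)-G(\rho)$ is constant for $\rho\geq0$. Hence $F'(|a|^2)=0$. So the polynomial $F'(|y|^2)$ vanishes on $Y$, which gives $F'=0$ and $P_z=0$.

\emph{Step 3: all the polynomials vanish.}
Let $z'=(x',t')\in Z$, and let $u$ be a nonzero vector among $-x'$, $e_1-x'$, $e_2-x'$. By Step 2 and \eqref{compat}, $Q_{z'}$ is constant on each of the $d$ parallel hyperplanes $\Pi_{u,t-t'}$, $t=1,\dots,d$. For $\sigma\in u^\perp$, the polynomial $\sigma\cdot\nabla Q_{z'}$ vanishes on these hyperplanes and has degree less than $d$, so it is zero. Two of the three choices of $u$ are linearly independent, and their orthogonal complements together span $\R^n$. Hence $\nabla Q_{z'}=0$, and $Q_{z'}=0$. \qed

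\section{Appendix: Proof of Lemma \ref{lemma_trunc}}

The argument is that of Duoandikoetxea and Rubio de Francia \cite{DR}. Since $\int\eta_k=0$, the series $T_0f=\sum_kA_k^0f$ converges uniformly for Schwartz functions $f$, and by \eqref{mult} the multiplier of $A_k^0$ is $O(\omega(2^k\circ\xi))$. We have
\[
\sum_{k\leq m}A_k^0f=(I-B_m)T_0f+\sum_{j\in\Z}U_{j,m}f,
\qquad
U_{j,m}=\begin{cases}B_mA_{m+j}^0,&j\leq0,\\ (B_m-I)A_{m+j}^0,&j>0.\end{cases}
\]
The first term on the right is $O(|T_0f|+\Mcal T_0f)$, and $\sup_m|U_{j,m}f|\lesssim\Mcal f+\Mcal\Mcal f$.

Put $\rho=|2^m\circ\xi|$. Up to a constant, the multiplier of $U_{j,m}$ is bounded by
\[
(1+\rho)^{-1/d}(2^j\rho)^{1/(2d)}\quad(j\leq0),\qquad \min(1,\rho)\,(2^j\rho)^{-1/(2d)}\quad(j>0).
\]
Both expressions are at most $2^{-|j|/(2d)}\omega(2^m\circ\xi)^{1/2}$, and $\sum_m\omega(2^m\circ\xi)\lesssim1$. Replacing the supremum in $m$ by an $\ell^2$ sum and using Plancherel's theorem, we get
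\[
\big\|\sup_m|U_{j,m}f|\big\|_2\lesssim2^{-|j|/(2d)}\|f\|_2 .
\]
Interpolation gives exponential decay in $|j|$ on every $L^p$ with $1<p<\infty$. Summing over $j$ completes the proof. \qed

\end{document}
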